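\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{maintheorem}[equation]{Main theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{num}[equation]{}

\newcommand{\rn}{{\sf R}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\cd}{{\rm cd}\,A}

\begin{document}

\begin{center}
\Large\bf A short proof for the isometric approximation property\\
of unbounded sets
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
A theorem of V\"ais\"al\"a decides, in terms of the directions of an unbounded set
$A\subset\rn$ at infinity, how well the maps $A\to\rn$ that change distances by at most
$\eps$ can be approximated by isometries. We derive both implications of the theorem, and
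the sharpness of its constant $\sqrt2$, from the first-order expansion of the euclidean
norm. The proof also lowers the other constant of the theorem from $17$ to $2$.
\end{abstract}

\section{Introduction}

\begin{num}\label{near}
{\it Nearisometries.}
Let $A\subset\rn$ and $\eps\ge0$. We call $f\colon A\to\rn$ an
$\eps$-{\it nearisometry} if
\[
\big||fx-fy|-|x-y|\big|\le\eps\qquad\text{for all }x,y\in A.
\]
The set $A$ has the $c$-{\it isometric approximation property}, or $c$-IAP, where $c>0$,
if, whatever $\eps\ge0$ is, every such map admits an isometry $T\colon\rn\to\rn$ with
\[
d(T,f)=\sup\{|Tx-fx|:x\in A\}\le c\eps .
\]

The subject goes back to D.H. Hyers and S.M. Ulam \cite{HU}, who approximated surjective
nearisometries of a Hilbert space. R. Bhatia and P. \v Semrl \cite{BS} removed the
surjectivity assumption in $\rn$, and \v Semrl \cite{Se1} bounded the error by means of
the Jung constant. J. V\"ais\"al\"a \cite[2.3]{Va1} then settled the problem for all
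unbounded sets $A\subset\rn$. He defined a number $\mu(A)\in[0,1]$ and proved that the
$c$-IAP implies $\mu(A)\ge1/(17c)$, while $\mu(A)\ge1/c'$ implies the
$\sqrt2c'$-IAP. For the sharpness of $\sqrt2$ he referred to his work with T. Huuskonen
\cite{HV}. The only proof of this theorem known to us is the original one, which is also
discussed in the survey \cite[3.6]{Va2}. Our purpose is to give a simpler one.
\end{num}

\begin{num}\label{methods}
{\it Methods and earlier work.}
For the first implication, \cite{Va1} bends the space by a truncated square root. The
distortion of this map is estimated through several case distinctions, the map is altered
near the origin, and a degenerate position of $A$ needs a separate argument. We use
instead the maps
\[
x\mapsto x+(1+|x|)^{-1/k}e,\qquad |e|=1,\quad k\to\infty,
\]
whose distortion is controlled by a single limit. Slowly varying motions are a familiar
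device: compare the logarithmic spiral map in \cite[4.5]{Va2}, the slow twists and slides
in \cite[Ch.~2]{Dam}, and the slow displacement of a line that follows
\cite[2.8]{Va2}, attributed there to S.J. Dilworth \cite{Di}.

For the converse we keep two ideas of the earlier proof. The orthogonal part of $T$ is
read off from the behavior of $f$ at infinity, as in \cite{HU} and \cite{Va1}, and the
translation is supplied by Jung's theorem, as in \cite{Se1}. The saving comes from
proving the inequality \eqref{key} first. It replaces the Cauchy estimate, the inner
product estimate and the change of base points in \cite[Section 4]{Va1}. For maps defined
in a whole space, inequalities of this type are well known; see \cite{SV} and
\cite{CDZ}. Comparison of the distances to a remote point is also used in \cite{Se2}
and \cite[Section 4]{Tu}.
\end{num}

\begin{num}
{\it Summary of the paper.}
Section 2 contains the statement of the theorem and the lemma on which everything rests.
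The two implications occupy Sections 3 and 4, and an example in Section 5 gives the
sharpness. Apart from linear algebra and compactness, the only result that we quote in
the proof is Jung's theorem of 1901.
\end{num}

\section{Formulation of the main result}

\begin{num}
{\it Notation.}
Throughout, $n\ge1$, the inner product of $\rn$ is $x\cdot y$, and
\[
J_n=\sqrt{2n/(n+1)}.
\]
Thus $J_n<\sqrt2$ and $J_n\to\sqrt2$. Recall that the isometries of $\rn$ are the maps
$x\mapsto Ux+b$ with $U$ orthogonal.
\end{num}

\begin{num}
{\it Definitions.}
We use the terminology of \cite{Va1}. A sequence $(z_j)$ {\it converges directionally} to
a unit vector $u$ if $|z_j|\to\infty$ and $z_j/|z_j|\to u$. By compactness of the sphere,
every sequence with $|z_j|\to\infty$ has a subsequence of this kind. For an unbounded set
$A\subset\rn$, the directional limits of sequences in $A$ are its {\it cluster
directions}. They form a nonempty set $\cd$, and we put
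\[
\mu(A)=\inf_{|e|=1}\ \sup_{u\in\cd}|u\cdot e|.
\]
\end{num}

\begin{maintheorem}\label{main}
Let $A\subset\rn$ be unbounded, let $c,c'>0$, and consider the conditions

\smallskip
$(1)$ $A$ has the $c$-{\rm IAP},

$(2)$ $\mu(A)\ge1/c'$.

\smallskip\noindent
Then $(1)$ implies $(2)$ with $c'=2c$, and $(2)$ implies $(1)$ with $c=J_nc'$. The factor
$J_n$ is the smallest possible for each $n$. Hence $\sqrt2$ is the smallest factor that
serves in all dimensions.
\end{maintheorem}

\begin{num}
{\it Remark.}
Since $2<17$ and $J_n<\sqrt2$, this contains \cite[2.3]{Va1}. The set $A={\sf R}$ shows
that the factor $2$ cannot be replaced by a universal constant less than $1$, as noted in
\cite[2.5]{Va1}. We do not determine its best value.
\end{num}

The following standard fact says that the Busemann functions of $\rn$ are linear.

\begin{lemma}\label{far}
If $(z_j)$ converges directionally to $u$ and if $(w_j)$ is bounded, then
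\[
|z_j+w_j|-|z_j|-u\cdot w_j\to0 .
\]
\end{lemma}

\begin{proof}
We have
\[
|z_j+w_j|-|z_j|=\frac{2z_j+w_j}{|z_j+w_j|+|z_j|}\cdot w_j ,
\]
and the fraction tends to $u$.
\end{proof}

\section{Proof for (1) $\Rightarrow$ (2)}

\begin{num}\label{aux}
{\it Auxiliary maps.}
Let $A\subset\rn$ be unbounded. Fix a unit vector $e$ and a number
\[
\eps>\sigma=\sup\{|u\cdot e|:u\in\cd\}.
\]
For $k=1,2,\dots$ and $x\in A$ we set
\[
\varphi_k(x)=(1+|x|)^{-1/k},\qquad f_kx=x+\varphi_k(x)e .
\]
Then $0<\varphi_k\le1$. Moreover, $\varphi_k(x)\to0$ as $|x|\to\infty$ with $k$ fixed,
whereas $\varphi_k(x)\to1$ as $k\to\infty$ with $x$ fixed.
\end{num}

\begin{lemma}\label{slow}
For all large $k$, the map $f_k\colon A\to\rn$ is an $\eps$-nearisometry.
\end{lemma}

\begin{proof}
Otherwise there are, for infinitely many $k$, points $x_k,y_k\in A$ with
$|y_k|\le|x_k|$ and
\begin{equation}\label{bad}
\big||z_k-t_ke|-|z_k|\big|>\eps,
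\end{equation}
where $z_k=x_k-y_k$ and $t_k=\varphi_k(y_k)-\varphi_k(x_k)\in[0,1]$. The triangle
inequality gives $t_k>\eps$. Hence $0<\eps<1$ and
\[
\frac{1+|y_k|}{1+|x_k|}=\Big(1-\frac{t_k}{\varphi_k(y_k)}\Big)^k\le(1-\eps)^k\to0 .
\]
So $|x_k|\to\infty$ and $|y_k|/|x_k|\to0$. Along a subsequence, $(x_k)$ converges
directionally to some $u\in\cd$, and then so does $(z_k)$. By \ref{far}, the left side of
\eqref{bad} is $t_k|u\cdot e|+o(1)\le\sigma+o(1)$, which contradicts $\sigma<\eps$.
\end{proof}

\begin{theorem}\label{nec}
An unbounded set $A\subset\rn$ with the $c$-{\rm IAP} satisfies $\mu(A)\ge1/(2c)$.
\end{theorem}

\begin{proof}
Let $e$ and $\eps$ be as in \ref{aux}. For large $k$, Lemma \ref{slow} and the $c$-IAP
provide isometries $T_k$ with $d(T_k,f_k)\le c\eps$. The affine maps $g_k=T_k-\id$ then
satisfy
\begin{equation}\label{approx}
|g_kx-\varphi_k(x)e|\le c\eps\qquad\text{for all }x\in A.
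\end{equation}
In particular, $|g_k|\le1+c\eps$ on $A$. The bounded maps $A\to\rn$ that are restrictions
of affine maps form a finite-dimensional space, normed by the supremum over $A$. Hence a
subsequence of $(g_k)$ converges {\it uniformly on $A$} to a map $g$.

Letting $|x|\to\infty$ in \eqref{approx} gives $\inf_A|g_k|\le c\eps$, and so
$\inf_A|g|\le c\eps$ by uniform convergence. Letting $k\to\infty$ instead gives
$|gx-e|\le c\eps$ for every $x\in A$, and so $\inf_A|g|\ge1-c\eps$. Thus
$\eps\ge1/(2c)$. Since this holds for every $\eps>\sigma$ and every unit vector $e$, the
theorem follows.
\end{proof}

\section{Proof for (2) $\Rightarrow$ (1)}

\begin{num}\label{jung}
{\it Jung's theorem} \cite{Ju}.
If $r\ge0$, every subset of $\rn$ of diameter at most $2r$ lies in a closed ball of radius
$J_nr$.
\end{num}

\begin{theorem}\label{suff}
An unbounded set $A\subset\rn$ with $\mu(A)\ge1/c'>0$ has the $J_nc'$-{\rm IAP}.
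\end{theorem}

\begin{proof}
Let $f\colon A\to\rn$ be an $\eps$-nearisometry. For each $u\in\cd$ choose a sequence
$(z_j)$ in $A$ that converges directionally to $u$. Comparing distances to a fixed point
of $A$, we see that $|fz_j|/|z_j|\to1$. After passing to a subsequence we may therefore
assume that $fz_j/|z_j|$ tends to a unit vector, which we call $u'$. Then $(fz_j)$
converges directionally to $u'$. For $x,y\in A$, Lemma \ref{far} gives
\[
|z_j-y|-|z_j-x|\to u\cdot(x-y),\qquad
|fz_j-fy|-|fz_j-fx|\to u'\cdot(fx-fy).
\]
The two left sides differ by at most $2\eps$, whence
\begin{equation}\label{key}
|u'\cdot(fx-fy)-u\cdot(x-y)|\le2\eps\qquad\text{for all }x,y\in A,\ u\in\cd .
\end{equation}

Let $v\in\cd$. Keep $y$ fixed in \eqref{key}, divide by $|x|$, and let $x$ run through
the sequence chosen for $v$. In the limit we get $u'\cdot v'=u\cdot v$. Consequently
$|\sum a_iu_i'|=|\sum a_iu_i|$ for all finite linear combinations of cluster directions.
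These span $\rn$ because $\mu(A)>0$, so $u\mapsto u'$ extends to an orthogonal map $U$.

Put $h=U^{-1}f-\id$. Now \eqref{key} reads $|u\cdot(hx-hy)|\le2\eps$ for all $u\in\cd$.
By the definition of $\mu(A)$, this implies $|hx-hy|\le2c'\eps$ for all $x,y\in A$.
By \ref{jung} there is $b\in\rn$ with $|hx-b|\le J_nc'\eps$ on $A$. The isometry
$Tx=U(x+b)$ satisfies $|fx-Tx|=|hx-b|$, and hence $d(T,f)\le J_nc'\eps$.
\end{proof}

\begin{num}
{\it Remark.}
The argument also yields the Hilbert space version in \cite[Section 4]{Va1}, where
$A\subset E$ and $f\colon A\to F$ with real Hilbert spaces $E$ and $F$. Take for $u'$ the
weak limit of a subsequence of $fz_j/|z_j|$. For a constant sequence $(w_j)$, the proof of
\ref{far} needs only weak convergence, so we again obtain \eqref{key} and
$u'\cdot v'=u\cdot v$. Since $\cd$ spans a dense subspace, $u\mapsto u'$ extends to a
linear isometry $U\colon E\to F$. Put $h=U^*f-\id$, and apply \ref{jung} in $E$, where it
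holds with $\sqrt2$ in place of $J_n$ \cite[Th.~2]{Da}. The result is
$d(T,Pf)\le\sqrt2c'\eps$, where $P=UU^*$ is the orthogonal projection onto $TE$.
\end{num}

\section{Sharpness}

It is shown in \cite{HV} that $\rn$ itself fails to have the $c$-IAP for $c<J_n$. For
\ref{main} any set with $\mu(A)=1$ will do, and a sparse set makes the verification
short. Our map equals $-\id$ on the vertices of a simplex, in analogy with Dilworth's
example on the line \cite{Di}, \cite[2.3]{Va2}.

\begin{theorem}\label{sharp}
If $0<c<J_n$, there is an unbounded set $A\subset\rn$ with $\mu(A)=1$ that does not have
the $c$-{\rm IAP}.
\end{theorem}

\begin{proof}
Fix $\eps>1$ with $c\eps<J_n$. Let $Q$ be a regular simplex with edge length $2$, center
$0$ and vertices $q_0,\dots,q_n$. These vertices have norm $J_n$. Choose unit vectors
$u_j$, $j>n$, such that every unit vector is the limit of a subsequence. For $j>n$, the
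functional $q\mapsto u_j\cdot q$ maps $Q$ onto an interval of length at most $2$. Let
$q_j\in Q$ be a point that is mapped to its midpoint. Then
\[
|u_j\cdot(q_j-q_i)|\le1\qquad\text{for all }j>n,\ i\ge0 .
\]

We construct a set $A=\{x_0,x_1,\dots\}$ on which $fx_j=x_j+q_j$ defines an
$\eps$-nearisometry. For $j\le n$ let $x_j=-q_j/2$. On these points $f=-\id$, which
preserves distances. Suppose that $j>n$ and that the points $x_i$, $i<j$, have been
chosen. By \ref{far},
\[
|ru_j+q_j-fx_i|-|ru_j-x_i|\to u_j\cdot(q_j-q_i)\in[-1,1]\qquad\text{as }r\to\infty .
\]
We can thus take $x_j=ru_j$ with $r\ge1+\max_{i<j}|x_i|$ so large that
$\big||fx_j-fx_i|-|x_j-x_i|\big|\le\eps$ for all $i<j$. This completes the construction.
Every unit vector is a cluster direction of $A$, so $\mu(A)=1$.

Assume that an isometry $Tx=Ux+b$ satisfies $d(T,f)\le c\eps$. Then the sequence
$(Ux_j-x_j)$ is bounded. Hence $Uu_j-u_j\to0$, which forces $U=\id$. It follows that
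$|q_i-b|\le c\eps<J_n$ for $0\le i\le n$. This is impossible, because the mean of the
$n+1$ numbers $|q_i-b|^2$ is $J_n^2+|b|^2$.
\end{proof}

Theorems \ref{nec}, \ref{suff} and \ref{sharp} together prove \ref{main}.

\end{document}
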